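# Optimal Locally Private Heavy Hitters at Every Privacy Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the optimal worst-case error of non-interactive locally private histograms, up to absolute constants, for every number of users $n$, domain size $d$, privacy level $\epsilon$ and failure probability $\beta\le 1/10$. For large domains and $1\le\epsilon\le\ln(n/\ln(d/\beta))$, it is
$$\Theta\left(\sqrt{\frac{n\ln(d/\beta)}{e^{\epsilon}}}+\sqrt n\left(\frac{\ln(d/\beta)\ln(1/\beta)}{e^{\epsilon}}\right)^{1/4}\right).$$
Our protocols attain the optimal error for all parameters in time $\mathrm{poly}(n,\log d,1/\beta)$. For $\epsilon\le\frac23\ln(n/\ln(d/\beta))$ they attain it with server time $\tilde O(n)$ and user time $\tilde O(1)$. The heavy hitters protocols of Bassily, Nissim, Stemmer and Thakurta, and their improvement by Bun, Nelson and Stemmer, address the range $\epsilon=O(1)$.

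## 1 Introduction

Each of $n$ users holds an item from a domain of size $d$ and sends a server one $\epsilon$-differentially private message. The server has to list the frequent items and estimate their counts, without scanning the domain. We ask how small the largest error can be. Throughout, we write
$$E=e^\epsilon,\qquad K=\frac{(E-1)^2}{E},\qquad L=\ln(d/\beta),\qquad B=\ln(1/\beta).$$
Thus $K=\Theta(\epsilon^2)$ for $\epsilon\le1$, and $K=\Theta(E)$ for $\epsilon\ge1$.

**Heavy hitters for small $\epsilon$.** Building on Bassily and Smith [5], Bassily, Nissim, Stemmer and Thakurta [4] gave the protocols TreeHist and Bitstogram, with server time $\tilde O(n)$ and user time $\tilde O(1)$. For $\epsilon\le1$, Bitstogram has error $O(\sqrt{nLB}/\epsilon)$. Bun, Nelson and Stemmer [7] reduced this to $O(\sqrt{nL}/\epsilon)$ and proved a matching lower bound. Wu and Wirth [20] obtained that error without codes when $\beta\ge n^{-O(1)}$. None of these guarantees improves as $\epsilon$ grows past a constant.

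**Histograms for large $\epsilon$.** Work on larger $\epsilon$ has concentrated on frequency oracles, which yield a histogram when all $d$ items are queried. Chen, Kairouz and Özgür [9] obtained error $O(\sqrt{nL/\epsilon})$. Huang, Qiu, Yi and Cormode [14] obtained $O(\sqrt{nL}\,E^{-1/4}+L)$, and a lower bound of $\Omega(\sqrt n\,E^{-1/2})$. Ghazi et al. [12] proved a lower bound of $\tilde\Omega(n^{1/4})$ for large domains at $\epsilon=\ln n+O(1)$. Canonne and Gentle [8] proved a lower bound of $\Omega(\sqrt{n\log d/E}+\log d/\epsilon)$. For the different question of mean squared error, see [11, 18].

The paper [8] also states an upper bound of $O(\sqrt{n\log d/E}+\log d\log n/\epsilon)$ on the expected maximum error of Projective Geometry Response [11]. That bound cannot hold for empirical counts. At $d=n$ and $E=\sqrt n$ it is $\tilde O(n^{1/4})$, whereas the short argument of Section 6.1 shows that every protocol has error $\Omega(n^{3/8})$. This does not contradict the lower bounds of [8], or its rate for distribution learning, which includes a sampling term.

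**Our contributions.** Let $\phi(\mu,t)$ be the positive solution $x$ of $x\ln(1+x/\mu)=t$. It has order $\sqrt{\mu t}$ when $\mu\ge t$, and order $t/\ln(e+t/\mu)$ otherwise. Define
$$\psi=\phi\Big(n\sqrt{\tfrac{B}{EL}},\,L\Big),\qquad 
\Delta^*=1+\min\Big\{n,\ \ \phi\big(\tfrac nK,L\big)+\min\big\{\phi\big(\tfrac{nd}E,B\big),\ \psi\big\}\Big\}.\tag{1}$$
We prove that one plus the optimal error is $\Theta(\Delta^*)$, with no assumption relating the parameters. For $1\le\epsilon\le\ln(n/L)$ this reads
$$\Delta^*=\Theta\Big(\sqrt{nL/E}+\min\big\{\sqrt{ndB/E},\ \sqrt n\,(LB/E)^{1/4}\big\}\Big).$$
So the correct power of $E$ for large domains is $1/4$. Moreover, for constant $\beta$ and $E\ge\ln d$, the domain size costs a factor $(\log d)^{1/4}$, compared with $\sqrt{\log d}$ in [14].

| Protocol | Server time | Worst-case error for $\epsilon\ge1$ |
|---|---|---|
| Bitstogram [4] | $\tilde O(n)$ | $O(\sqrt{nLB})$ |
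| Bun, Nelson, Stemmer [7] | $\tilde O(n)$ | $O(\sqrt{nL})$ |
| Oracle of [14], queried on all items | at least $d$ | $O(\sqrt{nL}\,E^{-1/4}+L)$ |
| Theorem 3.1 | $\mathrm{poly}(n,\log d,1/\beta)$ | $O(\Delta^*)$ for all parameters |
| Theorem 3.3 | $\tilde O(n)$ | $O(\Delta^*)$ for $\epsilon\le\frac23\ln(n/L)$ |

Table 1: Comparison with earlier protocols. In our protocols a user runs in time $\tilde O(1)$ and sends $O(1+\epsilon)$ bits.

We also show that identifying heavy hitters is easier than counting them. For $K\le n/L$ the optimal identification threshold is $\Theta(\min\{n,\sqrt{nL/K}\})$, and we attain it in near-linear time.

We do not know whether error $O(\Delta^*)$ is attainable in near-linear time for all $\epsilon$. We also do not determine the exact rate for interactive protocols, although the power $1/4$ applies to them too.

**Elements of the constructions.** Suppose that each user hashes her item to $s$ values and applies randomized response, as in local hashing [5, 19]. Hash collisions affect all $d$ items and cost $\phi(n/s,L)$. In addition, about $ns/E$ reports are replaced by noise. These losses cost only $\phi(ns/E,B)$, since a maximal inequality controls them for all items at once. Balancing the two costs gives $\psi$. The lower bound shows that every randomizer faces this trade-off.

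The algorithmic difficulty is that $\Delta^*$ can be far below $\sqrt n$. We then cannot split $\epsilon$ evenly between identification and estimation, nor estimate counts from a constant fraction of the users. Section 3 describes two ways around this.

## 2 Background and Preliminaries

### 2.1 Definitions and Notation

User $i$ holds $v_i\in[d]$, and $f(v)=|\{i:v_i=v\}|$. We assume $d\ge2$ and $0<\beta\le1/10$. A protocol outputs a list of items with estimates $\hat f(v)$, and unlisted items have estimate zero. It has *error* $\Delta$ if, on every dataset, $\|\hat f-f\|_\infty\le\Delta$ with probability at least $1-\beta$. The empty list has error at most $n$.

All implicit constants are absolute, and $\tilde O$ hides powers of $\log(nd/\beta)$. In upper bounds it suffices to show failure probability $O(\beta)$, since dividing $\beta$ by a constant changes our bounds by constant factors. As in [4], each user shares $\tilde O(1)$ public random bits with the server, and these are not charged to its memory.

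### 2.2 Local Differential Privacy

A non-interactive protocol draws public coins $\omega$. Given $\omega$, the users independently send messages $y_i\sim P_i(\cdot|v_i)$, where $P_i$ may depend on $i$ and $\omega$. The protocol is $\epsilon$-LDP if $P_i(y|v)\le E\,P_i(y|v')$ for all $\omega,i,y,v,v'$. We write sums over messages. For general message spaces, use densities with respect to $P_i(\cdot|1)$.

**Randomized response** (see [15]). On an alphabet of size $Q$, the randomizer $\mathrm{RR}_Q$ returns its input with probability $\rho=(E-1)/(E+Q-1)$. In this case we call the user *truthful*. Otherwise it returns a uniform symbol. It is $\epsilon$-private, and $1-\rho\le Q/E$. If $\epsilon\ge1$ and $Q=O(E)$, then $\rho=\Omega(1)$.

In each of our protocols a user sends a single output of randomized response, so privacy is immediate.

### 2.3 Error Correction Codes

We use a binary code of constant rate that corrects a $1/8$ fraction of errors in polynomial time [13]. We also use the expander code of Larsen, Nelson, Nguyen and Thorup.

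**Theorem 2.1** ([16]; see [7, Theorem 3.6]). *There is a constant $\alpha\in(0,1)$ with the following property. For $M\le k$ and any functions $h_1,\dots,h_M:\{0,1\}^k\to[Y]$, there are maps $\mathrm{Enc}_j:\{0,1\}^k\to\{0,1\}^z$, with $z=O(k/M+\log Y)$, and a decoder. Given tables $F_1,\dots,F_M:[Y]\to\{0,1\}^z$, the decoder lists $O(Y)$ strings. They include every $v$ such that $F_j(h_j(v))=\mathrm{Enc}_j(v)$ for at least $(1-\alpha)M$ indices $j$. Given the $h_j$ and a precomputed expander on $M$ vertices, encoding and decoding take time $\mathrm{poly}(k,Y)$.*

### 2.4 Tools from Probability

The function $\phi$ is continuous and strictly increasing in both arguments, and $\phi(c\mu,ct)=c\,\phi(\mu,t)$. Hence multiplying an argument by $c\ge1$ multiplies $\phi$ by at most $c$. From $u/(1+u)\le\ln(1+u)\le u$ and from concavity of the logarithm, respectively,
$$\sqrt{\mu t}\le\phi(\mu,t)\le\sqrt{\mu t}+t,\qquad \phi(c\mu,t/c)\le\phi(\mu,t)\quad(c\ge1).\tag{2}$$
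Put $\mathrm{err}(s)=\phi(n/s,L)+\phi(ns/E,B)$ and $s^*=\sqrt{EL/B}$.

**Lemma 2.2.** *Both terms of $\mathrm{err}(s^*)$ are at most $\psi$, and $\mathrm{err}(s)\ge\psi/2$ for all $s>0$.*

*Proof.* Let $\mu=n/s^*$, so that $\psi=\phi(\mu,L)$. The first assertion follows from (2) with $c=L/B$.

For the second, let $x=\mathrm{err}(s)$ and $\lambda=L/x$. Then $e^\lambda-1\le xs/n$ and $x^2\ge nsB/E$. Eliminating $s$ gives
$$(x/\mu)^2\ge\lambda(e^\lambda-1)\ge(e^{\lambda/2}-1)^2,$$
where the last step is $\tanh(\lambda/4)\le\lambda$. Thus $x\ln(1+x/\mu)\ge L/2$, and $x\ge\psi/2$. $\square$

**Lemma 2.3.** *Consider independent Bernoulli variables with total mean at most $\mu$, divided into any number of fixed disjoint classes. For $t\ge1$, with probability at least $1-e^{-t}$, every class sum is within $O(\phi(\mu,t))$ of its mean.*

*Proof.* Order the variables by class, and let $S_j$ be the centered partial sums. Bennett's bound on the moment generating function [6] and Doob's inequality give
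$$\Pr[\max_j|S_j|\ge x]\le2\exp\big(-\tfrac x2\ln(1+x/\mu)\big).$$
Take $x=\phi(\mu,4t)$. Each centered class sum is a difference of two partial sums. $\square$

**Lemma 2.4** (see [7, Theorem 3.12]). *Let $k$ be even. A sum of $k$-wise independent variables, each bounded by $a$ in absolute value and with total variance $\sigma^2$, is within $O(\sigma\sqrt k+ak)$ of its mean with probability at least $1-e^{-k}$.*

## 3 Our Algorithms

This section outlines the protocols and states their guarantees. Sections 4–6 contain the details.

### 3.1 The TagHist Protocol

As in [4, 5], items are hashed to short *tags*. A report has two parts, which are randomized together. The first is a local hash of the tag and is used for counting. The second is a few random linear equations in the bits of the item and is used for decoding. The second part is short enough to cost only a constant factor in error, so every user serves both purposes.

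**Theorem 3.1.** *For all $n,d,\epsilon,\beta$ there is a non-interactive $\epsilon$-LDP protocol with error $O(\Delta^*)$, server time $\mathrm{poly}(n,\log d,1/\beta)$, user time $\tilde O(1)$, and messages of $O(1+\epsilon)$ bits.*

### 3.2 The SketchHist and RefineHist Protocols

SketchHist combines the bit-by-bit recovery of [4] and the use of expander codes in [7] with a sketch whose noise decreases with $E$.

**Theorem 3.2.** *For every $\epsilon>0$, SketchHist is $\epsilon$-LDP and has a threshold $\eta=\Theta(\sqrt{nL/K}+L)$ such that, with probability at least $1-\beta$:*

1. *every item with $f(v)\ge3\eta$ is listed;*
2. *no item with $f(v)<\eta$ is listed;*
3. *each listed item satisfies $|\hat f(v)-f(v)|=O(\sqrt{nL/K}+\sqrt{f(v)L})$.*

*The server uses time $\tilde O(n)$ and memory $\tilde O(1+n/\eta)$. A user takes time $\tilde O(1)$ and sends $O(1+\epsilon)$ bits.*

The term $\sqrt{f(v)L}$ is too large for very frequent items. RefineHist therefore runs SketchHist on a small sample only. The other users fill a second sketch, and the server uses the sample's estimates to subtract the effect of collisions in that sketch.

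**Theorem 3.3.** *For $\epsilon\ge1$, RefineHist is $\epsilon$-LDP and has error $O(D)$, where*
$$D=\sqrt{nL/E}+\sqrt n\,(LB/E)^{1/4}+(nLB)^{1/3}+L.$$
*The server uses time $\tilde O(n)$ and memory $\tilde O(1+n/D)$, and user costs are as above. Consequently, error $O(\Delta^*)$ is attainable with server time $\tilde O(n)$ whenever $\epsilon\le\max\{1,\frac23\ln(n/L)\}$.*

### 3.3 Optimality

**Theorem 3.4.** *If a non-interactive $\epsilon$-LDP protocol has error $\Delta$, then $1+\Delta=\Omega(\Delta^*)$.*

The protocol may use public coins, different randomizers for different users, and unlimited time and communication. Lemma 6.3 shows separately that the threshold in Theorem 3.2 is optimal when $K\le n/L$ and $\eta\le n$.

## 4 Heavy Hitters for All Parameters: The TagHist Protocol

Until the proof of Theorem 3.1, assume $\epsilon\ge1$.

### 4.1 Warmup: Small Domains

**Lemma 4.1.** *If $d\le E$, sending $\mathrm{RR}_d(v_i)$ gives error $O(\phi(n/E,L)+\phi(nd/E,B))$ in server time $\tilde O(n)$.*

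*Proof.* Let $N(v)$ count the reports equal to $v$, and use the unbiased estimate $(N(v)-n(1-\rho)/d)/\rho$. The count $N(v)$ equals $f(v)$, minus the number of untruthful holders of $v$, plus the number of untruthful reports that land on $v$.

Apply Lemma 2.3 with the users classified by item. The untruthful holders then deviate by $O(\phi(nd/E,B))$, for all $v$ at once. The last count has mean at most $n/E$, so by a union bound it deviates by $O(\phi(n/E,L))$ for all $v$. Replacing negative estimates by zero does not increase the error, so only reported items need processing. $\square$

### 4.2 The Full Protocol

Let $Q\le E$ be a power of two, and put $D=1+\mathrm{err}(Q)$ in this section. We may assume $D\le n$. Set
$$\lambda=L/D,\quad r=\lceil\lambda/2\rceil,\quad Q_1=\max\{2,Q/2^{r-1}\},\quad Q'=2^rQ_1,$$
$$\Lambda=\ln(n/\beta),\qquad M=\lceil\min\{D,L\}/\Lambda\rceil.$$
Since $D\ge\phi(n/Q,L)$, we have $e^\lambda-1\le DQ/n\le Q$. Together with $2^{r-1}\le e^{\lambda/2}$, this gives
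$$Q\le Q'\le8Q,\qquad DQ_1/n\ge e^{\lambda/2}-1,\qquad\phi(n/Q_1,L)\le2D.\tag{3}$$
Split each item $v$ into chunks $v^{(1)},\dots,v^{(M)}$ of $b=\lceil\lceil\log_2d\rceil/M\rceil$ bits, padding with zeros. Let $m=\lceil C_1D/M\rceil$. The constant $C_1$, and then the constant $C_0$ below, are chosen large.

---
**Algorithm 1** TagHist

**Public randomness:** A tag map $h:[d]\to[T]$. If $d\le n$, it is the identity. Otherwise it is pairwise independent, and $T$ is the least power of two that is at least $n^2/\beta$. Independently for each user: a pairwise independent $g_i:[T]\to\mathbb Z_{Q_1}\times\mathbb F_2^r$, a uniform $j_i\in[M]$, and a uniform matrix $A_i\in\mathbb F_2^{r\times b}$.

1. User $i$ sends $y_i=\mathrm{RR}_{Q'}\big(g_i(h(v_i))+(0,A_iv_i^{(j_i)})\big)$.
2. User $i$ *matches* the tag $\tau$ if $y_i-g_i(\tau)=(0,z_i)$ for some $z_i$. For each $\tau$, count the matching users $N(\tau)$ and set $a(\tau)=\dfrac{N(\tau)-n/Q_1}{\rho(1-1/Q_1)}$.
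3. For each $\tau$ with $a(\tau)\ge C_0D$, output an item with estimate $a(\tau)$. If $d\le n$, the item is $\tau$. Otherwise find its $j$th chunk from the equations $A_ix=z_i$ of the matching users with $j_i=j$:
   - If $\lambda\le1$, every $x\in\mathbb F_2^b$ is a candidate.
   - If $\lambda>1$, try every subset of the first $2m$ equations, and take its solution as a candidate whenever that solution is unique.
   - Choose the candidate with the highest *score*, that is, the one satisfying the most of all these equations.
---

**Lemma 4.2.** *TagHist has error $O(D)$ and server time $\mathrm{poly}(n,\log d,1/\beta,\log Q)$.*

*Proof.* With probability at least $1-\beta$, the map $h$ is injective on the items present. Fix such an $h$, and write $f(\tau)$ for the number of users with tag $\tau$. Call the truthful ones its *owners*, and let $n_\tau$ be their number. By Lemma 2.3, with probability at least $1-\beta$, all tags satisfy
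$$|n_\tau-\rho f(\tau)|=O(\phi(8nQ/E,B))=O(D).$$
Fix a set of truthful users for which this holds. For the non-owners of a given $\tau$, the values $y_i-g_i(\tau)$ are uniform, mutually independent, and independent of all $(j_i,A_i)$.

*Counting.* We have $N(\tau)=n_\tau+\mathrm{Bin}(n-n_\tau,1/Q_1)$ and $\ln(T/\beta)=O(L)$. By (3), Lemma 2.3 and a union bound, $|a(\tau)-f(\tau)|=O(D)$ for all $\tau$, with probability at least $1-\beta$. Tags skipped in Step 3 therefore have frequency $O(D)$. The other tags have $n_\tau\ge C_2D$, where $C_2$ can be made as large as we wish by increasing $C_0$.

It remains to decode, so assume $d>n$. Fix a tag with $n_\tau\ge C_2D$, its item $v$, and an index $j$. There are at most $n^2$ such pairs $(\tau,j)$, so it suffices to fail with probability $O(e^{-2\Lambda})$. Put $\ell=L/M$. Since $L\ge\Lambda$,
$$\ell\ge\Lambda/2\ge1,\qquad b\le4\ell,\qquad D/M\ge1,\qquad rD/M\ge\ell/2.$$
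Let $n_j$ count the owners with $j_i=j$. Then $n_j\ge C_2D/(2M)$, except with probability $e^{-2\Lambda}$. This is trivial for $M=1$. For $M>1$ we have $D/M\ge\Lambda/2$, and the Chernoff bound applies.

*The true chunk has the highest score.* Non-owners contribute $\mathrm{Bin}(n-n_\tau,1/(MQ'))$ to the score of each $x$. Except with probability $2^be^{-8\ell}\le e^{-2\Lambda}$, all these contributions are within
$$O\big(\phi(n/(MQ),L/M)\big)=O(D/M)$$
of their common mean. Owners contribute $n_j$ to the score of $v^{(j)}$, and $\mathrm{Bin}(n_j,2^{-r})$ to that of any other $x$. The latter exceeds $3n_j/4$ with probability $e^{-\Omega(rn_j)}\le e^{-8\ell}$. For large $C_2$, a union bound over $x$ shows that $v^{(j)}$ is the unique maximizer.

*The true chunk is a candidate.* Only $\lambda>1$ needs an argument. In this case (3) gives $n/Q_1\le2D$. By (3) and Lemma 2.3, except with probability $e^{-4\ell}$, the number of matching non-owners with $j_i=j$ is at most
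$$2D/M+O(\phi(n/(MQ_1),\ell))\le m.$$
For large $C_2$ we have $n_j\ge m$, so the first $2m$ equations include those of the first $m$ owners. Their stacked matrix is uniform and has $rm\ge C_1\ell/2$ rows. It has rank $b$ except with probability $2^{b-rm}\le e^{-4\ell}$, and then its unique solution is $v^{(j)}$.

*Runtime.* There are $O(n^2/\beta)$ tags. If $\lambda\le1$, then $\ell\le\Lambda$ and $2^b=e^{O(\Lambda)}$. If $\lambda>1$, then $D/M\le\Lambda$ and $2^{2m}=e^{O(\Lambda)}$. $\square$

*Proof of Theorem 3.1.* If the outer minimum in (1) is $n$, output the empty list.

Let $\epsilon\le1$. If $L>n$, then $\Delta^*=\Omega(n)$ and the empty list again suffices. Otherwise Theorem 3.2, proved in Section 5, gives error $O(\sqrt{nL/K})$, which suffices by (2).

Let $\epsilon\ge1$. At $E=nd/\beta$, all users of $\mathrm{RR}_d$ are truthful with probability at least $1-\beta$, so we may assume $E\le nd/\beta$. Take $Q$ to be the largest power of two not exceeding $\min\{E,s^*\}$. Lemmas 2.2 and 4.2 give error $O(1+\phi(n/E,L)+\psi)$.

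Error $O(1+\phi(n/E,L)+\phi(nd/E,B))$ is also attainable. Use Lemma 4.1 if $d\le E$, and TagHist with $Q=\Theta(E)$ if $d>E$. The better of the two bounds is $O(\Delta^*)$. All message alphabets have size $O(E)$. $\square$

## 5 Near-Linear Time: The SketchHist and RefineHist Protocols

### 5.1 One Row of the Sketch

In Sections 5.1 and 5.2, $\epsilon>0$ is arbitrary. We may assume $E\le3n$, since lowering $E$ to $3n$ changes the bounds of Theorem 3.2 only by constants. Let $Q$ be the largest power of two not exceeding $E$. Let $T=Q2^m$ be the least power of two that is at least $\max\{Q,\sqrt{nK}\}$.

A *row* serves $n'$ users, each holding a key $x_i$ and a sign $\sigma_i$. It estimates $F(x)=\sum_{i:x_i=x}\sigma_i$ by a blockwise Hadamard encoding, in the spirit of [1, 9]. The row has a pairwise independent hash $(b,z)$ from keys to $[Q]\times\mathbb F_2^m$, and each user has a public uniform $u_i\in\mathbb F_2^m$. The reports and the estimate are
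$$(b_i',\sigma_i')=\mathrm{RR}_{2Q}\big(b(x_i),\ \sigma_i(-1)^{\langle u_i,z(x_i)\rangle}\big),\qquad
\hat F(x)=\frac1\rho\sum_{i:b_i'=b(x)}\sigma_i'(-1)^{\langle u_i,z(x)\rangle}.$$
The server adds the signs into a table indexed by $(b_i',u_i)$ and performs $Q$ fast Hadamard transforms. This takes time $\tilde O(n'+T)$, after which a query takes time $\tilde O(1)$.

**Lemma 5.1.** *If $U$ users of the row hold the key $x$, then*
$$\mathbb E|\hat F(x)-F(x)|\le n'/\sqrt{nK}+O\big(\sqrt{U+n'/K}\big).$$

*Proof.* Given the hash, the users' contributions are independent. User $i$ contributes mean $\sigma_i$ if $(b,z)(x_i)=(b,z)(x)$, and mean zero otherwise. The expected absolute bias is therefore at most $n'/T$.

The second moment of her contribution is at most $\rho^{-2}(\mathbf 1[b(x_i)=b(x)]+1/Q)$. So the expected conditional variance is at most $\rho^{-2}(U+2n'/Q)$. Since $\rho\ge(E-1)/(3E)$ and $Q>E/2$, this is $O(U+n'/K)$. For $\epsilon\le1$ the last step uses $U\le n'$. $\square$

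### 5.2 Finding the Heavy Hitters

Let $\gamma=\alpha/400$, and choose large constants $C_1,C_2,C_3$ in this order. Let $Y$ be the least power of two that is at least $(C_1L)^2$. Set $M=\lceil C_2L/\ln Y\rceil$ and $\eta=C_3(\sqrt{nL/K}+L)$. If $\eta>n$, output the empty list.

Represent items by $\max\{M,\lceil\log_2d\rceil\}$ bits. Apply Theorem 2.1 with independent, pairwise independent hashes $h_1,\dots,h_M$. Pad $\mathrm{Enc}_j(v)$ to at least $\ln Y$ bits, and encode it with the binary code to obtain $c_j(v)\in\{\pm1\}^{z'}$. The number $R=Mz'$ satisfies $C_2L\le R=O(L)$.

---
**Algorithm 2** SketchHist

**Public randomness:** The hashes $h_j$. A $(2\lceil L\rceil+1)$-wise independent $g:[d]\to[G]$, where $G$ is the least power of two that is at least $n/\eta$. Independent randomness for $R$ *bit rows* $(j,l)\in[M]\times[z']$ and $R$ *count rows*. Each user is independently assigned to one of the $2R$ rows, uniformly.

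1. In bit row $(j,l)$, a holder of $v$ uses the key $(g(v),h_j(v))$ and the sign $c_j(v)_l$. In a count row she uses the key $v$ and the sign $+1$.
2. For each $a\in[G]$, build tables $F_1,\dots,F_M$ as follows. The entry $F_j(y)$ is the binary decoding of the signs of the estimates for the key $(a,y)$ in rows $(j,1),\dots,(j,z')$. Run the decoder of Theorem 2.1 on these tables.
3. For each item $v$ so obtained, let $\hat f(v)$ be $2R$ times its median estimate in the count rows. List $v$ if $\hat f(v)\ge2\eta$.
---

*Proof of Theorem 3.2.* Fix $v$ and write $f=f(v)$. Each event below fails with probability at most $e^{-2L}$, which permits a union bound over $v$.

*Most rows are good.* Let row $r$ have $n_r$ users, of whom $f_r$ hold $v$. Following [20], we control the partition by McDiarmid's inequality. The sum $\sum_r|f_r-f/(2R)|$ has mean at most $\sqrt{2Rf}$, and moving one holder changes it by at most $2$. It is thus at most $3\sqrt{Rf}$, except with probability $e^{-R}$. In that case all but $2\gamma R$ rows satisfy
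$$n_r\le\frac n{\gamma R},\qquad\Big|f_r-\frac f{2R}\Big|\le\frac3\gamma\sqrt{f/R}.\tag{4}$$
Given the assignment, $g$ and the $h_j$, the rows are independent. By the Markov and Chernoff bounds, in all but $4\gamma R$ rows the error at the key of $v$ is at most $1/\gamma$ times the bound of Lemma 5.1. Call a row *good* if it has this property and satisfies (4). At most $6\gamma R$ rows are not good.

*Estimates.* Most count rows are good, so
$$|\hat f(v)-f|=O\big(\sqrt{nL/K}+\sqrt{fL}+L\big).$$
The constant here does not depend on $C_3$. For large $C_3$ the error is at most $\max\{f,\eta\}/4$. This proves items 2 and 3, since listed items have $f\ge\eta\ge L$. For item 1 it remains to show that Step 2 finds $v$ when $f\ge3\eta$.

*Collisions.* By Lemma 2.4,
$$\sum_{u\ne v:\ g(u)=g(v)}\min\{1,f(u)/\eta\}=O(L),$$
because this sum has mean and variance at most $1$. Fix such a $g$. Call $j$ *crowded* if at least $\gamma\eta$ users hold items $u\ne v$ with $(g(u),h_j(u))=(g(v),h_j(v))$. Those items then contribute at least $\gamma$ to the displayed sum. By Markov's inequality this has probability $O(L)/(\gamma Y)\le Y^{-1/2}$, independently for each $j$. So more than $\alpha M/2$ indices are crowded with probability at most $2^MY^{-\alpha M/4}\le e^{-2L}$.

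An *intruder* is a user who does not hold $v$, is assigned to a bit row with uncrowded $j$, and has the same key there as $v$. Given $g$ and the $h_j$, users are intruders independently, and the expected number is at most $\gamma\eta$. By the Chernoff bound there are at most $2\gamma\eta$. Hence at most $16\gamma R$ rows contain more than $\eta/(8R)$ intruders.

*Decoding.* Consider a good bit row with uncrowded $j$ and at most $\eta/(8R)$ intruders. For large $C_3$, (4) gives $f/(4R)\le f_r\le f/R$. The signed count at the key of $v$ then has sign $c_j(v)_l$ and absolute value at least $f/(8R)$. At most $2f/R$ users of the row hold that key. The estimation error is therefore
$$O\big((\sqrt{nL/K}+\sqrt{fL})/R\big)<f/(8R),$$
and the row gives the correct bit.

Thus at most $22\gamma R$ bits with uncrowded $j$ are wrong. The binary decoder fails on at most $176\gamma M\le\alpha M/2$ uncrowded indices. Theorem 2.1 now recovers $v$.

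*Runtime and memory.* Since $K\le3n$ and $\eta\le n$, both $T$ and $G$ are $\tilde O(n/\eta)$. The server stores $2RT$ counters and spends time $\tilde O(1)$ on each $a\in[G]$. $\square$

### 5.3 A Frequency Oracle That Uses Rough Estimates

From now on $\epsilon\ge1$. Let $Q\in[2,2E]$ be a power of two, and let $h:[M]\times[d]\to[Q]$ be $4\lceil L\rceil$-wise independent. User $i$ receives a public uniform $j_i\in[M]$ and sends $y_i=\mathrm{RR}_Q(h(j_i,v_i))$. This is a variant of the count-mean sketch [2].

Let $N(v)=|\{i:y_i=h(j_i,v)\}|$. For $x\in\mathbb R^d$ define the collision term
$$\Gamma_v(x)=\frac1M\sum_{j=1}^M\sum_{u\ne v}x(u)\Big(\mathbf 1[h(j,u)=h(j,v)]-\frac1Q\Big).$$
Given rough estimates $\tilde f$, the oracle answers
$$\hat f(v)=\frac{N(v)-n'/Q-\rho\,\Gamma_v(\tilde f)}{\rho(1-1/Q)},$$
where $n'\le n$ is the number of participating users.

**Lemma 5.2.** *Let $f$ be the histogram of the participants, and let $\tilde f$ be a fixed vector supported on a set $H$. Suppose that $M\ge QL$ and $\|f-\tilde f\|_2^2\le nM$. Then, with probability $1-O(\beta)$,*
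$$\|\hat f-f\|_\infty=O\big(\sqrt{nL/Q}+\sqrt{nQB/E}+L\big).$$
*The estimates on $H$ take time $\tilde O(n+MQ+M|H|)$ and memory $\tilde O(MQ+|H|)$.*

*Proof.* The summands of $\Gamma_v(x)$ have mean zero and are $2\lceil L\rceil$-wise independent. By Lemma 2.4 and a union bound, for all $v$ and both $x\in\{f,f-\tilde f\}$,
$$|\Gamma_v(x)|=O\Big(\|x\|_2\sqrt{\tfrac L{MQ}}+\|x\|_\infty\tfrac LM\Big)=O\Big(\|x\|_2\sqrt{\tfrac L{MQ}}\Big).$$
So $|\Gamma_v(f)|=O(n/Q)$ and $|\Gamma_v(f-\tilde f)|=O(\sqrt{nL/Q})$. Fix such an $h$. The users are now independent, and
$$\mathbb EN(v)=n'/Q+\rho(1-1/Q)f(v)+\rho\,\Gamma_v(f).$$
The bias of $\hat f(v)$ is therefore $O(\sqrt{nL/Q})$.

Split $N(v)$ into the truthful holders of $v$ and all other matches. Applied to the untruthful users, Lemma 2.3 bounds the deviation of the first part by $O(\phi(nQ/E,B))$ for all $v$. The second part is a sum of independent Bernoulli variables with mean $O(n/Q)$, so it deviates by $O(\phi(n/Q,L))$ for all $v$. Now apply (2).

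For the computation, keep an $M\times Q$ table of report counts and a second table with entries $\sum_{u:h(j,u)=y}\tilde f(u)$. Both $N(v)$ and $\Gamma_v(\tilde f)$ then take $O(M)$ lookups. $\square$

### 5.4 The Full Protocol

Let $D$ be as in Theorem 3.3. We may assume $D\le n$. Then $L\le n$ and $D=O(\sqrt{nL})$. Put $w=\min\{1/2,D^2/(nB)\}$. The definition of $D$ gives
$$L/w\le2D,\qquad\sqrt{nL/(wE)}\le2D,\qquad\sqrt{nwB}\le D.\tag{5}$$
Let $Q$ be the least power of two that is at least $\max\{2,nL/D^2\}$. Then $Q=\Theta(nL/D^2)$, $Q\le2E$, and $Q=O(D)$. The constant $C$, and then $C'$, are chosen large.

---
**Algorithm 3** RefineHist

**Public randomness:** A set $S$ containing each user independently with probability $w$, and independent randomness for the two subroutines.

1. Run SketchHist on $S$ to obtain estimates $\hat f_S$. Let $H=\{v:\hat f_S(v)\ge CwD\}$. If $|H|>n/D$, output the empty list.
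2. Set $\tilde f=(1-w)\hat f_S/w$ on $H$, and $\tilde f=0$ elsewhere.
3. Apply the oracle of Section 5.3 to the users outside $S$, with $M=\lceil C'(D+QL)\rceil$. List the items of $H$, with the oracle's answers divided by $1-w$.
---

Only the server uses $\tilde f$, so all reports can be sent simultaneously.

*Proof of Theorem 3.3.* Let $f_S$ be the histogram of $S$. By Lemma 2.3 and (5), with probability $1-O(\beta)$ we have $|S|=O(wn)$ and, for all $v$, both
$$|f_S(v)-wf(v)|=O(D)\qquad\text{and}\qquad|f_S(v)-wf(v)|=O\big(\sqrt{wf(v)L}+L\big).\tag{6}$$
By (5), the threshold of SketchHist on $S$ is $O(wD)$. Theorem 3.2 and the second bound in (6) give, for listed and unlisted items alike,
$$|\hat f_S(v)/w-f(v)|=O\big(D+\sqrt{Df(v)}\big).$$
For large $C$, items in $H$ thus have $f(v)\ge D$, and items outside $H$ have $f(v)=O(D)$. In particular $|H|\le n/D$. In both cases $|\tilde f(v)-(1-w)f(v)|=O(\sqrt{Df(v)})$.

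The remaining users have histogram $f'=f-f_S$, and
$$|f'(v)-(1-w)f(v)|\le\min\{f(v),O(D)\}=O\big(\sqrt{Df(v)}\big).$$
Summing squares gives $\|f'-\tilde f\|_2^2=O(nD)\le nM$. Conditioned on $S$ and Step 1, Lemma 5.2 estimates $f'$ within $O(D)$. By (6), the output has error $O(D)$.

*Runtime and memory.* Since $M=\tilde O(D)$, we have $M|H|=\tilde O(n)$ and $MQ=\tilde O(n/D)$. Since $|S|=O(D^2)$, Step 1 uses memory $\tilde O(\min\{D\sqrt E,D^2\})$. This is $\tilde O(n/D)$, because $D=\tilde O(\sqrt nE^{-1/4}+n^{1/3})$.

*The last assertion.* The case $\epsilon\le1$ was handled by SketchHist in the proof of Theorem 3.1. For $e\le E\le(n/L)^{2/3}$, the third term of $D$ is at most the second, and the fourth is at most the first. There are three cases.

- If $d>s^*$, the second term of $D$ is at most $\min\{\phi(nd/E,B),\psi\}$, by (2).
- If $E<d\le s^*$, then $E\le L/B$, so the second term is at most the first.
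- If $d\le\min\{E,s^*\}$, then $\phi(nd/E,B)\le\psi$, and we use Lemma 4.1 instead.

Each case gives error $O(\Delta^*)$. $\square$

## 6 A Matching Lower Bound

### 6.1 Warmup: The Power $1/4$

The first argument also covers fully interactive protocols. In such a protocol the probability of a transcript is a product of one factor per user. Each factor depends on the data only through that user's item, and privacy means that it varies by a ratio of at most $E$.

**Proposition 6.1.** *If $d>\lceil\sqrt E\rceil$, every $\epsilon$-LDP protocol with error $\Delta$, interactive or not, has $1+\Delta=\Omega(\sqrt n\,E^{-1/4})$.*

*Proof.* Let $s=\lceil\sqrt E\rceil$. Independently give each user the item $d$ with probability $1/2$, and otherwise a uniform item of $[s]$. Given the transcript, the items remain independent, with posteriors $\pi_i$. Put $a_i=\pi_i(d)$. Privacy gives $\pi_i(v)\le Ea_i/s\le sa_i$ for $v\in[s]$. Hence
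$$\sum_{v\in[s]}\pi_i(v)(1-\pi_i(v))+s\,a_i(1-a_i)\ge1-a_i.$$
The sum $\sum_i(1-a_i)$ lies in $[0,n]$ and has mean $n/2$, so it is at least $n/4$ with probability at least $1/3$. In that event some count $f(v)$ has posterior variance at least $n/(8s)$. By the Berry–Esseen theorem, that count lies in any given interval of length $2\Delta$ with probability $O((1+\Delta)\sqrt{s/n})$. If this were at most $1/2$, the protocol would fail with probability at least $1/6>\beta$. $\square$

### 6.2 The Identification Threshold

From here on protocols are non-interactive, and the server's coins are included in $\omega$. The planted-item method used below goes back to [5]; see also [8].

**Lemma 6.2.** *For distributions $P\ll P_0$ and $\theta\in[0,1]$,*
$$\mathrm{KL}\big((1-\theta)P_0+\theta P\,\|\,P_0\big)\le\theta\ln\big(1+\theta\chi^2(P\|P_0)\big).$$

*Proof.* Let $Z=1+\theta(dP/dP_0-1)$. The divergence equals $(1-\theta)\mathbb E_{P_0}\ln Z+\theta\,\mathbb E_P\ln Z$. Apply Jensen's inequality to both terms. $\square$

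**Lemma 6.3.** *Let $\Delta\ge1$. Suppose that on every dataset, with probability at least $1-\beta$, an $\epsilon$-LDP protocol lists all items with $f(v)\ge3\Delta$ and none with $f(v)=0$. Then $\min\{n,\phi(n/K,L)\}\le120\Delta$.*

*Proof.* Put $\nu=40\Delta$, and assume $\nu\le n$. For $v<d$, let $G_v$ be the event that $v$ is the only listed item of $[d-1]$. When all users hold $d$, these are disjoint failure events. So some $G_v$ has probability at most $\beta/(d-1)$.

Now let each user switch to this $v$ independently with probability $\nu/n$. By Chebyshev's inequality and the hypothesis, $G_v$ has probability at least $0.8$. By data processing, the divergence of the new transcript from the old one is at least
$$0.8\ln\frac{d-1}\beta-\ln2\ge L/3.$$
Each user's likelihood ratio between $v$ and $d$ lies in $[1/E,E]$ and has mean $1$. Its variance is thus at most $(E-1)(1-1/E)=K$. By Lemma 6.2 the divergence is at most $\nu\ln(1+\nu K/n)$. Hence $\phi(n/K,L)\le3\nu$. $\square$

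### 6.3 Anti-Concentration

Let $\Delta$ be a positive integer, let $k=16\Delta$, and put
$$\kappa(N)=\sup_z\Pr\big[|\mathrm{Bin}(N,1/2)-z|\le\Delta\big].$$
This function is nonincreasing in $N$. The *trimmed mean* of a sum of independent Bernoulli variables is the sum of their means after the $k$ largest are deleted.

**Lemma 6.4.** *There is a constant $C_1\ge1$ with the following property. Let $N$ be a sum of independent Bernoulli variables with trimmed mean at least $\mu$. If $t\ge1$ and $\phi(\mu,t)\ge C_1\Delta$, then $\mathbb E\kappa(N)\le1-e^{-t}$.*

*Proof.* For even $j$ and integers $0\le u\le j/8$, we have $\Pr[\mathrm{Bin}(j,1/2)\ge j/2+u]\ge\frac1{15}e^{-16u^2/j}$ [17, Proposition 7.3.2]. An interval of length $2\Delta$ misses one of the two tails with $u=2\Delta$. Also, $\kappa(j)\le3\Delta/\sqrt j\le1/4$ for $j\ge144\Delta^2$. Using the first fact for $j<144\Delta^2$, and monotonicity for odd $j$, we obtain
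$$1-\kappa(j)\ge\tfrac34e^{-O(\Delta^2/j)}\qquad(j\ge k).\tag{7}$$
Put $J=\Delta\ln(1+\Delta/\mu)$. The hypothesis gives $J\le t/C_1$.

Suppose $\mu\ge2k$. Chebyshev's inequality gives $\Pr[N\ge\mu/2]\ge7/8$, and $\Delta^2/\mu\le2J$.

Suppose instead $\mu<2k$, so that $\Delta=O(J)$. Sort the variables by decreasing mean, and deal them cyclically into $k$ groups. Each group has total mean at least $\mu/k$. Hence
$$\Pr[N\ge k]\ge(1-e^{-\mu/k})^k\ge(1+k/\mu)^{-k}\ge e^{-256J}.$$

In both cases (7) gives $1-\mathbb E\kappa(N)\ge\frac12e^{-O(J)}$. For large $C_1$ this is at least $\frac12e^{-t/4}\ge e^{-t}$. $\square$

### 6.4 The Full Bound

The proof first uses accuracy to constrain the randomizers, and then bounds the information they carry. This order of argument is due to Ghazi et al. [12]. The quantity we constrain is the mass of the privacy blanket of Balle et al. [3].

*Proof of Theorem 3.4.* Round $\Delta$ up to a positive integer. We may assume $\Delta\le cn$ for a small constant $c$. Applying Lemma 6.3 to the list $\{v:\hat f(v)>\Delta\}$ gives
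$$\phi(n/E,B)\le\phi(n/K,L)\le120\Delta.\tag{8}$$
Let $C_2=2^{13}C_1$, and define the real number $s$ by
$$\phi(ns/E,B)=C_2\Delta.\tag{9}$$
By (8), $s\ge1$. If $d<128s$, then $\phi(nd/E,B)=O(\Delta)$ and we are done. So assume $d\ge128s$. We will show that $\phi(n/s,L)=O(\Delta)$. Then $\mathrm{err}(s)=O(\Delta)$, so $\psi=O(\Delta)$ by Lemma 2.2, and the theorem follows from (8).

For each value of $\omega$, define
$$m_i=\sum_y\min_vP_i(y|v),\qquad s_i=\sum_y\max_vP_i(y|v).$$
Privacy gives $s_i\le Em_i\le E$. Call the $k$ users with the largest $m_i$ *exceptional*. Call $\omega$ *coarse* if the other users have $\sum m_i\le ns/E$. For coarse $\omega$,
$$\sum_{i\text{ not exceptional}}s_i\le ns.\tag{10}$$
None of the input distributions below depends on $\omega$.

**Claim 6.5.** *The coins are coarse with probability at least $2/3$.*

Give the users independent uniform items of $\{1,2\}$, and fix an $\omega$ that is not coarse. We can generate user $i$'s message by declaring her *silent* with probability $m_i$, independently of her item. A silent user samples from $\min_vP_i(\cdot|v)/m_i$, and any other user samples from the normalized remainder of $P_i(\cdot|v_i)$.

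Reveal the messages, the set of silent users, and the items of all other users. If $N$ users are silent, then $f(1)$ is a known number plus $\mathrm{Bin}(N,1/2)$. By (9) and Lemma 6.4 with $t=B/2$, the protocol fails with probability at least $\sqrt\beta\ge3\beta$. Such $\omega$ therefore have total probability at most $1/3$. This proves the claim.

**Claim 6.6.** $\phi(n/s,\ \ln s+B)\le C_2\Delta$.

Suppose not. Put $r=\lceil s\rceil$ and $d'=64r\le d$. Give the users independent uniform items $X_i\in[d']$, and fix a coarse $\omega$. Let $X_i'$ be a fresh sample from the posterior of $X_i$ given $y_i$. It is also uniform on $[d']$, and
$$\Pr[X_i=X_i']=\sum_y\sum_{v\in[d']}\frac{P_i(y|v)}{d'}\Pr[X_i'=v\mid y]\le\frac{s_i}{d'}.$$
By (10), at least $n/4$ users have $s_i\le4s$, and each of them has $X_i\ne X_i'$ with probability at least $1/2$. A uniformly random subset of $[d']$ separates two distinct items with probability $1/2$. So there is a fixed set $A$ that separates at least $n/16$ of the pairs $\{X_i,X_i'\}$ in expectation.

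For $v\in A$, let $N_v$ count the users whose pair consists of $v$ and an item outside $A$. Each user is counted in $N_v$ with probability at most $2/d'$, and $\sum_{v\in A}\mathbb EN_v\ge n/16$. Hence at least $d'/64=r$ items of $A$ have $\mathbb EN_v\ge n/(32d')$. For small $c$, each of these has trimmed mean at least
$$\frac n{32d'}-\frac{2k}{d'}\ge\frac n{64d'}\ge\frac{n}{2^{13}s}.$$
By our supposition, Lemma 6.4 applies to them with $t=\ln r+B/2$. It gives $\mathbb E\kappa(N_v)\le1-\sqrt\beta/r$.

Now reveal all messages, all unordered pairs $\{X_i,X_i'\}$, and $X_i$ itself whenever $A$ does not separate the pair. Given $y_i$, the variables $X_i$ and $X_i'$ are exchangeable. So each unrevealed $X_i$ is uniform on its pair, independently of the others. The counts $f(v)$ for $v\in A$ are then independent, and each is a known number plus $\mathrm{Bin}(N_v,1/2)$. The success probability is at most $\mathbb E\prod_{v\in A}\kappa(N_v)$.

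The $N_v$ are bin loads produced by independent balls, so they are negatively associated [10]. Since $\kappa$ is nonnegative and nonincreasing,
$$\mathbb E\prod_{v\in A}\kappa(N_v)\le\prod_{v\in A}\mathbb E\kappa(N_v)\le e^{-\sqrt\beta}\le1-2\beta.$$
By Claim 6.5, the overall failure probability is at least $4\beta/3$. This contradiction proves the claim.

Comparing Claim 6.6 with (9) and with (2) gives
$$E\le s^2,\qquad n/s\le(C_2\Delta)^2.\tag{11}$$

**Claim 6.7.** $\phi(n/s,\ \ln d)=O(\Delta)$.

For $d\le s^2$ this follows from Claim 6.6, so assume $d>s^2$. With $x=C_2\Delta\ge1$, (11) gives $d/n\ge\sqrt d/x^2$. Therefore
$$x\ln(1+xd/n)\ge x\ln(1+\sqrt d/x)\ge\tfrac12\ln d,$$
and so $\phi(n/d,\ln d)=O(\Delta)$.

Let $\nu=C\Delta$ for a large constant $C$, and let $\theta=\nu/n$, which is at most $1$ for small $c$. Choose $V\in[d]$ uniformly. Independently, each user is *planted* with probability $\theta$ and holds $V$, and otherwise holds a uniform item.

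With probability at least $0.95$, at least $\nu/2$ users are planted. By Lemma 2.3 and a union bound, with probability at least $0.95$, all item counts among the other users are within $O(\Delta)$ of their common mean. This constant does not depend on $C$. Hence, for large $C$, the item with the largest estimate is $V$ with probability at least $0.8$.

By Claim 6.5, this probability is at least $0.7$ for some coarse $\omega$. Fix that $\omega$. Since $d\ge128$, Fano's inequality gives
$$I(V;y_1,\dots,y_n)\ge0.7\ln d-\ln2\ge\tfrac12\ln d.$$
Let $\bar P_i$ be the average of $P_i(\cdot|v)$ over $v\in[d]$. Then
$$\mathbb E_v\,\chi^2\big(P_i(\cdot|v)\,\|\,\bar P_i\big)\le\sum_y\frac{\mathbb E_vP_i(y|v)^2}{\bar P_i(y)}\le s_i.$$
The mutual information is at most the average over $v$ of the divergence of the transcript, given $V=v$, from $\prod_i\bar P_i$. By Lemma 6.2 and concavity, it is at most $\sum_i\theta\ln(1+\theta s_i)$.

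By (10) and concavity, the users who are not exceptional contribute at most $\nu\ln(1+\theta s)$. By (11), each of the $k\le\nu$ exceptional users contributes at most
$$\theta\ln(1+\theta s^2)\le\ln(1+\theta^2s^2)\le2\ln(1+\theta s).$$
Thus $\frac12\ln d\le3\nu\ln(1+\nu s/n)$, which gives $\phi(n/s,\ln d)\le6\nu$. This proves the claim.

Since $L=\ln d+B$, Claims 6.6 and 6.7 give $\phi(n/s,L)=O(\Delta)$, as required. $\square$
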